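\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{mainresult}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\td}{t.d.}

\title[Systems with iterated exponentials]{Solutions of systems with iterated exponentials beyond the dominant case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Zilber's Exponential-Algebraic Closedness conjecture for a class of varieties of arbitrary dimension, with no assumption of dominance or linearity on their projections. The result is unconditional and contains the theorem of Brownawell and Masser. It implies that, for every simple variety $V$, the system
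\[
(z_1,\dots,z_n,\exp^{\circ k_1}(z_1),\dots,\exp^{\circ k_n}(z_n))\in V
\]
has a Zariski dense set of solutions whenever the integers $k_i\ge2$ have distinct subset sums.
\end{abstract}

\maketitle

\section{Introduction}

Put $e_0(z)=z$ and $e_{k+1}(z)=e^{e_k(z)}$. This paper is about square systems of polynomial equations involving these functions, such as
\begin{equation}\label{eq:example}
e_3(w)=e_2(z)+1,\qquad e_4(z^3+w^3)=e_2(z)+2 .
\end{equation}
Once each iterate is named by a variable, solving such a system means finding an \emph{exponential point} $(\bar a,e^{\bar a})$ on a subvariety of $G_n=\C^n\times(\C^*)^n$.

Throughout, $V\subseteq G_n$ is closed and irreducible of dimension $n$. Its function field is $F$, and $x_1,\dots,x_n,y_1,\dots,y_n\in F$ are the coordinate functions. For a subspace $\Lambda\subseteq\Q^n$ let
\[
F_\Lambda=\C(m\cdot x,\ y^m: m\in\Lambda\cap\Z^n),\qquad d(\Lambda)=\td_\C F_\Lambda .
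\]
The variety $V$ is \emph{free} if $m\cdot x$ and $y^m$ are nonconstant for all nonzero $m\in\Z^n$. It is \emph{rotund} if $d(\Lambda)\ge\dim\Lambda$ for all $\Lambda$. It is \emph{simple} if it is free and $d(\Lambda)>\dim\Lambda$ for all $\Lambda\ne0,\Q^n$, so that the system has no proper square subsystem.

\medskip
\noindent{\bf Conjecture} (Exponential-Algebraic Closedness, Zilber \cite{zilber}){\bf.}
{\it The exponential points of a free and rotund variety are Zariski dense in it.}
\medskip

Two notions are needed to state our result.

\begin{defi}
A \emph{transversal} of $V$ is a set $I\subseteq\{1,\dots,n\}$ such that the $x_i$ with $i\in I$, together with the $y_j$ with $j\notin I$, form a transcendence basis of $F$ over $\C$.
\end{defi}

\begin{defi}
$V$ has an \emph{explicit exponential} if there are a subspace $\Lambda$ with $d(\Lambda)=\dim\Lambda$ and a vector $m\in\Q^n\setminus\Lambda$ such that $m\cdot x$ is algebraic over $F_\Lambda$.
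\end{defi}

Every rotund variety has a transversal (see Section~\ref{sec:zeros}). An explicit exponential is one whose argument has already been determined by a square subsystem. Simple varieties have none.

\begin{mainresult}
Suppose that $V$ has no explicit exponential, and that it has exactly one transversal of largest cardinality. Then the exponential points of $V$ are Zariski dense in $V$.
\end{mainresult}

It is enough that the hypothesis hold after a change of coordinates in $GL_n(\Z)$. If the projection $\pi\colon V\to\C^n$ is dominant, then $\{1,\dots,n\}$ is a transversal and both hypotheses are automatic.

For systems with iterated exponentials, uniqueness follows from a condition on the numbers of iterations alone. Theorem~\ref{thm:depth} shows that for \emph{every} simple $V$ the points $(\bar z,e_{k_1}(z_1),\dots,e_{k_n}(z_n))$ of $V$ are Zariski dense, provided that the tuple of integers $k_i\ge2$ avoids finitely many hyperplanes which do not depend on $V$. This covers \eqref{eq:example}. Theorem~\ref{thm:jacobi} gives a criterion for general polynomial systems. In Section~\ref{sec:generic}, and only there, we use the following conjecture to obtain generic solutions.

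\medskip
\noindent{\bf Schanuel's Conjecture (SC):} If $a_1,\dots,a_r\in\C$ are linearly independent over $\Q$, then $\td_\Q\Q(\bar a,e^{\bar a})\ge r$.
\medskip

The Conjecture is the geometric part of Zilber's proposed description of the complex exponential field. By Bays and Kirby \cite{BK} it implies that this field is quasiminimal. Marker \cite{marker} treated $n=1$, and single equations go back to Henson and Rubel \cite{HR}. In arbitrary dimension three main cases are known (see the survey \cite{AG}).
\begin{itemize}
\item The projection $\pi$ is dominant. This is due to Masser and to Brownawell and Masser \cite{BM}; see also \cite{DFT,AKM}.
\item $V=L\times W$ with $L$ linear, by Gallinaro \cite{gallinaro}.
\item $\pi(V)$ is a curve, by Mantova and Masser \cite{MM}.
\end{itemize}
D'Aquino, Fornasiero and Terzo \cite{DFT} used the dominant case and (SC) to find generic solutions of one equation with up to three iterations. They single out the weakening of dominance as a major problem, and that is our starting point. In Theorem~\ref{thm:depth} nothing beyond simplicity is asked of $V$, so the codimension and the shape of the projections are unrestricted.

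Masser's method looks for a solution near a large point of $(2\pi\ii\Z)^n$, where the $y_a$ are slowly varying functions of the $x_a$. Without dominance some exponentials have to be substituted rather than solved for. They oscillate rapidly, and they may carry the solution into the locus to be avoided. We therefore give each equation its own order of magnitude and treat the equations one at a time, from the slowest to the fastest. Uniqueness of the largest transversal provides a consistent choice of these magnitudes. Ax's theorem provides the lower bounds that keep the partial solution away from the bad locus.

We do not prove the whole Conjecture. Varieties with several largest transversals are not covered, and so the theorems of \cite{gallinaro,MM} are not special cases of ours. The other hypothesis has an arithmetic reason. Theorem~\ref{thm:barrier} shows that, when explicit exponentials are present, the Conjecture asserts that certain numbers are not integers, and that it becomes false if one polynomial is replaced by an entire function of order zero.

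\section{Masser's result without dominance}\label{sec:main}

In this section $V$ satisfies the hypotheses of the Main Theorem. Let $I$ be its largest transversal and $J$ the complement of $I$. Put
\[
(t_a,s_a,\eps_a)=(x_a,y_a,1)\ \text{ for } a\in I,\qquad
(t_a,s_a,\eps_a)=(y_a,x_a,-1)\ \text{ for } a\in J .
\]
The $t_a$ form a transcendence basis of $F$, so the derivations $\partial/\partial t_a$ of $F$ are defined.

\subsection{Levels}

Draw an arc $a\to b$ whenever $\partial s_a/\partial t_b\ne0$; loops are allowed. The next lemma is a strict form of the weight splitting used in weighted matroid intersection \cite{frank}. The same idea underlies Jacobi's canons for differential systems \cite{ollivier}.

\begin{lemma}\label{lem:levels}
There are real numbers $\lambda_1,\dots,\lambda_n>2$, distinct modulo $\Z$, such that $\lambda_b<\lambda_a+\eps_a$ whenever $a\to b$.
\end{lemma}

\begin{proof}
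Write $\eps(S)=\sum_{a\in S}\eps_a$. We claim that $\eps(S)>0$ for the vertex set $S$ of every directed cycle. If not, take a counterexample with $|S|$ minimal, and let $\sigma$ be the corresponding cyclic permutation of $S$.

Suppose that $\sigma'\ne\sigma$ is another permutation of $S$ with $a\to\sigma'(a)$ for all $a$. The arcs of $\sigma$ and $\sigma'$, counted with multiplicity, form a graph in which each vertex has two incoming and two outgoing arcs. Choose $a$ with $\sigma'(a)\ne\sigma(a)$. The arc $a\to\sigma'(a)$ and the path of $\sigma$ from $\sigma'(a)$ to $a$ form a cycle of length less than $|S|$. The remaining arcs also split into cycles. Among all these cycles, the number $q$ having length $|S|$ is at most $1$. The others have positive weight, by minimality. Adding the weights gives $2\eps(S)>q\,\eps(S)$, contrary to $\eps(S)\le0$.

Thus the expansion of $\det(\partial s_a/\partial t_b)_{a,b\in S}$ has exactly one nonzero term. Replacing $t_a$ by $s_a$ for all $a\in S$ therefore gives a transcendence basis. So $I\mathbin{\triangle}S$ is a transversal different from $I$, of cardinality $|I|-\eps(S)\ge|I|$. This contradiction proves the claim.

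Now give the arc $a\to b$ the length $\eps_a-1/n$. No cycle has negative length. Hence we may let $\lambda_b$ be the least length of a walk, possibly empty, that ends at $b$. Then $\lambda_b\le\lambda_a+\eps_a-1/n$ whenever $a\to b$. A common translation and a small perturbation finish the proof.
\end{proof}

The \emph{level} $\lambda(g)$ of $g\in F$ is the largest $\lambda_b$ with $\partial g/\partial t_b\ne0$, and is $1$ if $g$ is constant. By the lemma,
\begin{equation}\label{eq:slack}
\lambda(y_i)<\lambda_i+1\quad(i\in I),\qquad \lambda(x_j)<\lambda_j-1\quad(j\in J).
\end{equation}
For real $\mu\ge1$ put
\begin{align*}
K_\mu&=\{g\in F:\lambda(g)\le\mu\},\\
U_\mu&=\{i\in I:\lambda_i\le\mu<\lambda_i+1\},\\
A_\mu&=\{i\in I:\lambda_i+1\le\mu\}\cup\{j\in J:\lambda_j\le\mu\}.
\end{align*}
At stage $\mu$ of the construction, the equations indexed by $A_\mu$ will have been solved, and the variables indexed by $U_\mu$ will still be free. The field $K_\mu$ is the algebraic closure in $F$ of $\C(t_b:\lambda_b\le\mu)$, and is finite over it. Its transcendence degree is $|U_\mu|+|A_\mu|$. By \eqref{eq:slack} it contains $x_a$ and $y_a$ for all $a\in A_\mu$.

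Levels are turned into sizes by means of a parameter $T\to+\infty$. Define
\[
E_\lambda=\exp(T^\lambda)\quad(1\le\lambda<2),\qquad E_{\lambda+1}=\exp(E_\lambda).
\]
Then
\begin{equation}\label{eq:scale}
E_\lambda^{\,C}=o(E_\mu)\qquad\text{for all fixed $C$ and $1\le\lambda<\mu$.}
\end{equation}

\subsection{Lower bounds}

The first lemma turns a lower bound at one point into a lower bound on a polydisc of polynomial size with imaginary centre. Let $\Delta$ be the open unit polydisc of $\C^m$, $m\ge1$, and put $r=3^{-m}/8$.

\begin{lemma}\label{lem:shrink}
There is $C=C(m)$ with the following property. Let $H\ge2$, and let $f$ be holomorphic on $\Delta$ with $|f|\le e^H$. Suppose that $|f|\ge e^{-H}$ at some point of $r\Delta$. Then $|f|\ge e^{-CH}$ on a polydisc contained in $\Delta$, with centre in $\ii\R^m$ and radii $1/(CH^2)$.
\end{lemma}

\begin{proof}
Let $g(z)=f(\ii rz)$ and $N=\lceil2H\rceil+2$. Let $p$ be the Taylor polynomial of $g$ of total degree $N$. Cauchy's estimates on lines through the origin give
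\[
|g-p|\le e^H(2r)^N\le 3^{-mN}e^{-H}/16\qquad\text{on }2\Delta .
\]
In particular $\sup_\Delta|p|\ge e^{-H}/2$.

Let $M=|p(a)|$ be the maximum of $|p|$ on $[-1,1]^m$. Bernstein's inequality for the growth of a polynomial away from $[-1,1]$, applied in each variable, gives
\[
|p(z)|\le M\prod_{k}\varrho(z_k)^N,
\]
where $\varrho(w)\ge1$ is defined by $\varrho+\varrho^{-1}=|w-1|+|w+1|$. For $|w|\le1$ we have $\varrho(w)<3$. Hence $M\ge3^{-mN}e^{-H}/2$, and $|g-p|\le M/8$ on $2\Delta$.

If $w$ is within $N^{-2}$ of $[-1,1]$, then $\varrho+\varrho^{-1}\le2+2N^{-2}$, so $\varrho(w)^N\le e^{\sqrt2}<5$. Thus $|p|\le5^mM$ on $a+N^{-2}\Delta$. By the Schwarz lemma, $|p-p(a)|\le M/2$ on $a+\frac14 5^{-m}N^{-2}\Delta$. On this polydisc $|g|\ge M/4$. Its image under $z\mapsto\ii rz$ gives the result.
\end{proof}

Ax's theorem \cite[Theorem 3]{ax} reads as follows. Let $\mathcal F$ be a field of characteristic $0$ with derivations $\partial_1,\dots,\partial_s$ and field of common constants $\CC$. Let $v_1,\dots,v_k\in\mathcal F$ be $\Q$-linearly independent modulo $\CC$, and let $w_a\in\mathcal F^*$ satisfy $\partial_lw_a=w_a\partial_lv_a$ for all $l,a$. Then $\td_\CC\CC(\bar v,\bar w)\ge k+\operatorname{rank}(\partial_lv_a)$.

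Suppose moreover that $\CC(\bar v,\bar w)\subseteq K\subseteq\mathcal F$, and that the restrictions of the $\partial_l$ to the field $K$ are linearly independent over $\mathcal F$. Then
\begin{equation}\label{eq:ax}
\td_\CC K\ge k+s .
\end{equation}
Indeed, the linear combinations of these restrictions that kill $\bar v$ also kill $\bar w$, and they form a space of dimension $s-\operatorname{rank}(\partial_lv_a)$.

Put $\omega_a=dy_a-y_a\,dx_a$. The absence of explicit exponentials is used only in the next lemma.

\begin{lemma}\label{lem:ideal}
Fix $\nu\ge1$ and write $K,U,A$ for $K_\nu,U_\nu,A_\nu$. Assume that the $dx_u$ $(u\in U)$ and the $\omega_a$ $(a\in A)$ form a basis of $\Omega_{K/\C}$. Let $\partial_u$ be the derivation of $K$ dual to $dx_u$ in this basis. Let $j\notin A$ be such that $x_j\in K$, and extend $\partial_u$ to $K[t,t^{-1}]$ by $\partial_ut=t\,\partial_ux_j$. Then every nonzero ideal of $K[t,t^{-1}]$ that is stable under all the $\partial_u$ contains $1$.
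\end{lemma}

\begin{proof}
A counterexample is generated by a monic $G\in K[t]$ of degree $q\ge1$ with $g=G(0)\ne0$. Since $G$ divides $\partial_uG$, comparison of the coefficients of $t^q$ gives $\partial_uG=q(\partial_ux_j)G$. Hence
\[
\partial_ug=g\,\partial_u(qx_j)\qquad(u\in U).
\]
By the definition of $\partial_u$, we also have $\partial_uy_a=y_a\partial_ux_a$ for $a\in A$.

Let $\CC\subseteq K$ be the field of common constants of the $\partial_u$, and let
\[
\Lambda=\{m\in\Q^A: m\cdot x\in\CC\}\subseteq\Q^n .
\]
Then $F_\Lambda\subseteq\CC$. As $m$ runs through an integral basis of $\Lambda$, the forms $dy^m/y^m-d(m\cdot x)=\sum m_a\omega_a/y_a$ are linearly independent. Therefore
\[
\td_\C\CC\ge d(\Lambda)\ge\dim\Lambda .
\]
Put $\kappa=0$ if $x_j\in\CC+\sum_{a\in A}\Q x_a$, and $\kappa=1$ otherwise. Apply \eqref{eq:ax} to a maximal subfamily of the $x_a$ $(a\in A)$ and $qx_j$ that is independent modulo $\CC$. We obtain
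\[
|U|+|A|-\td_\C\CC\ \ge\ (|A|-\dim\Lambda+\kappa)+|U| .
\]
Consequently $\kappa=0$ and $\td_\C\CC=d(\Lambda)=\dim\Lambda$. So for some $m\in\Q^A$ the element $x_j-m\cdot x$ lies in $\CC$, which is algebraic over $F_\Lambda$. Since $j\notin A$, this is an explicit exponential, a contradiction.
\end{proof}

\subsection{Construction of the solutions}

We write $\mathcal O(D)$ for the ring of holomorphic functions on $D$. A polydisc in no variables is a point, and then $\mathcal O(D)=\C$.

\begin{prop}\label{prop:induction}
The following hold for every $\mu\ge1$.
\begin{enumerate}
\item[(a)] The $dx_u$ $(u\in U_\mu)$ and the $\omega_a$ $(a\in A_\mu)$ form a basis of $\Omega_{K_\mu/\C}$.
\item[(b)] Let $S\subseteq K_\mu$ be a finite set containing $x_u$ for $u\in U_\mu$ and $x_a,y_a$ for $a\in A_\mu$. There is a constant $C$ such that, for every large $T$, there are a polydisc
\[
D=\{z\in\C^{U_\mu}:|z_u-c_u|<\rho_u\},\qquad c_u\in\ii\R,\quad \rho_u\ge E_{\lambda_u+1}E_\mu^{-C},
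\]
and a homomorphism of $\C$-algebras $\phi\colon\C[S]\to\mathcal O(D)$ satisfying
\begin{gather*}
\phi(x_u)=z_u\quad(u\in U_\mu),\qquad \phi(y_a)=e^{\phi(x_a)}\quad(a\in A_\mu),\\
\sup_D|\phi(g)|\le\exp\bigl(E_{\lambda(g)}^{\,C}\bigr)\quad(g\in S).
\end{gather*}
\end{enumerate}
\end{prop}

The bound on $\phi(g)$ depends on the level of $g$ and not on $\mu$. It gives a lower bound as well when $g^{-1}\in S$. By \eqref{eq:scale}, all the radii $\rho_u$ tend to infinity with $T$.

\begin{proof}
For $\mu=1$ we have $K_\mu=\C$ and there is nothing to prove. The objects $K_\mu,U_\mu,A_\mu$ change only at the values
\[
\lambda_i\ \ (i\in I),\qquad\lambda_j\ \ (j\in J),\qquad\lambda_i+1\ \ (i\in I),
\]
which are pairwise distinct. Since $E_\mu$ increases with $\mu$ for large $T$, it suffices to treat these values. Let $\mu$ be one of them and let $\nu$ be the preceding one, or $1$ if there is none. Assume the proposition for $\nu$, and write $K=K_\nu$. Let $\partial_u$ $(u\in U_\nu)$ be the derivations of Lemma~\ref{lem:ideal}. Below, $C$ denotes constants independent of $T$, and $T$ is large.

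We begin with two observations.

\smallskip
\emph{Derivatives.} Given finitely many $g\in K$, every homomorphism $\phi$ provided by (b) for $\nu$ and a sufficiently large set $S'$ satisfies
\begin{equation}\label{eq:chain}
\phi(\partial_ug)=\frac{\partial\phi(g)}{\partial z_u}\qquad(u\in U_\nu).
\end{equation}
Indeed, by (a) there is an identity $dg=\sum_u(\partial_ug)\,dx_u+\sum_ag_a\omega_a$ in $\Omega_{K/\C}$. This module is the direct limit of the $\Omega_{\C[S']/\C}$, so the identity holds in $\Omega_{\C[S']/\C}$ for large $S'$. The derivation $(\partial/\partial z_u)\circ\phi$ kills the $\omega_a$, and \eqref{eq:chain} follows.

\smallskip
\emph{Algebraic extensions.} Suppose that $\mu=\lambda_b$, and put $t=t_b$. Then $t$ is transcendental over $K$, and $K_\mu$ is finite over $K(t)$. Choose a primitive element $\theta$ whose monic minimal polynomial $Q$ lies in $K[t][Y]$. Given a finite $S\subseteq K_\mu$, choose a monic $P\in K[t]$, divisible by the discriminant of $Q$, with $PS\subseteq K[t,\theta]$.

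Let $S'\subseteq K$ be a finite set containing $S\cap K$. We require it also to contain the coefficients of $Q$, of $P$, of $P/\operatorname{disc}Q$, and of expressions for the elements of $PS$ as polynomials in $t,\theta$. Then $S$ is contained in the ring
\[
\C[S'][t,1/P,\theta]\cong\C[S'][t,1/P][Y]/(Q).
\]
Let $\phi$ be given by (b) for $\nu$ and $S'$, and write $P^\phi,Q^\phi$ for the polynomials obtained by applying $\phi$ to the coefficients. Suppose that we find a polydisc $D'$ of the kind required for $\mu$, on which the values of $\phi$ are defined, and a function $\tau\in\mathcal O(D')$ with
\begin{equation}\label{eq:goal}
|\tau|\le\exp(E_\mu^{\,C}),\qquad|P^\phi(\tau)|\ge\exp(-E_\mu^{\,C})\qquad\text{on }D'.
\end{equation}
Then the discriminant of $Q^\phi(\tau,Y)$ has no zero on the simply connected set $D'$, so this polynomial has a root in $\mathcal O(D')$. As the polynomial is monic, the root is bounded by $\exp(E_\mu^{\,C})$. Sending $t$ to $\tau$ and $\theta$ to this root defines $\phi$ on $\C[S]$. The elements of $S\cap K$ keep their bounds. The other elements of $S$ have level $\mu$, and their images are bounded by $\exp(E_\mu^{\,C})$.

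In this situation (a) for $\mu$ is immediate. A basis of $\Omega_{K_\mu/\C}$ is obtained by adding $dt$ to the old basis, and if $b\in J$ we may replace $dt$ by $\omega_b$.

\smallskip
We now distinguish three cases. In each, $D$ is the polydisc given by (b) for $\nu$, and $c$ is its centre.

\smallskip
\noindent\textbf{Case 1: $\mu=\lambda_i$ with $i\in I$.} We introduce the free variable $\tau=z_i$. On
\[
D\times\{|z_i|<E_{\mu+1}\}
\]
we have $|\tau|\le\exp(E_\mu)$, so $f=P^\phi(z_i)$ is bounded by $\exp(E_\mu^{\,C})$. Since $P$ is monic, $|f(c,z_i)|\ge1$ for some $|z_i|\le1$. Rescale this polydisc to $\Delta$ and apply Lemma~\ref{lem:shrink} with $H=E_\mu^{\,C}$. We get a polydisc $D'$ with imaginary centre on which \eqref{eq:goal} holds. The radii have been divided by at most a fixed power of $E_\mu$, so (b) follows.

\smallskip
\noindent\textbf{Case 2: $\mu=\lambda_j$ with $j\in J$.} We substitute $\tau=e^{\phi(x_j)}$ for $t=y_j$. By \eqref{eq:slack} and \eqref{eq:scale},
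\[
|\phi(x_j)|\le\exp\bigl(E_{\lambda(x_j)}^{\,C}\bigr)\le\exp(E_{\mu-1})=E_\mu .
\]
Hence $\tau$, $\tau^{-1}$ and $f=P^\phi(\tau)$ are bounded by $\exp(E_\mu^{\,C})$ on $D$.

By Lemma~\ref{lem:ideal} the set $U_\nu$ is nonempty, and there is a finite identity
\[
1=\sum_w B_w\,w(P),\qquad B_w\in K[t,t^{-1}],
\]
where each $w$ is a word, possibly empty, in the $\partial_u$. This identity does not depend on $T$. We may therefore take $S'$ so large that it contains all the coefficients involved, and that \eqref{eq:chain} holds for $x_j$ and for all coefficients arising in the computation of the $w(P)$. Then $w(P)^\phi(\tau)$ is the corresponding partial derivative of $f$.

Evaluate the identity at $c$. It shows that some partial derivative of $f$ of bounded order has modulus at least $\exp(-E_\mu^{\,C})$ at $c$. By Cauchy's estimates, $|f|\ge\exp(-E_\mu^{\,C})$ somewhere on $c+\Delta$. Since the radii of $D$ tend to infinity, Lemma~\ref{lem:shrink} applies after rescaling. As in Case 1, it gives \eqref{eq:goal} on a suitable $D'$.

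\smallskip
\noindent\textbf{Case 3: $\mu=\lambda_i+1$ with $i\in I$.} Here $K_\mu=K$, and the index $i$ passes from $U_\nu$ to $A_\mu$. We solve the $i$th equation for $z_i$.

By \eqref{eq:slack}, $y_i\in K$. Enlarge $S$ so that it contains $y_i^{\pm1}$ and \eqref{eq:chain} holds for $y_i$, and apply (b) for $\nu$. Then $\phi(y_i)=e^{g}$, where $g\in\mathcal O(D)$ satisfies
\[
|\operatorname{Re}g|\le H:=E_\nu^{\,C},\qquad|\operatorname{Im}g(c)|\le\pi .
\]
The Borel--Carath\'eodory inequality on lines through $c$ gives $|g|\le6H$ on the concentric polydisc with half the radii. On the other hand $\rho_i\ge E_\mu E_\nu^{-C}$, so $\rho_i/H\to\infty$ by \eqref{eq:scale}.

Since $c_i$ is imaginary, there is $\gamma\in2\pi\ii\Z$ with $|\gamma-c_i|\le\pi$. Let $z'$ denote the variables other than $z_i$, ranging over the polydisc $D'$ with half the original radii. By Rouch\'e's theorem, for every $z'\in D'$ the function
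\[
z_i-\gamma-g(z_i,z')
\]
has exactly one zero $\zeta(z')$ in the disc $|z_i-\gamma|<7H$, and this zero is simple. Thus $\zeta$ is holomorphic on $D'$. Substituting $z_i=\zeta(z')$ in the values of $\phi$ preserves all the earlier equations and bounds, and gives $\phi(y_i)=e^{\phi(x_i)}$. This proves (b).

Finally, $\partial g/\partial z_i$ is not identically $1$, because the zero is simple. By \eqref{eq:chain}, $\partial_iy_i-y_i\ne0$. This element is the coefficient of $dx_i$ when $\omega_i$ is expanded in the old basis. So $dx_i$ may be replaced by $\omega_i$, which proves (a).
\end{proof}

\noindent{\bf Proof of the Main Theorem.} Let $g$ be a nonzero regular function on $V$. Take $\mu$ so large that $K_\mu=F$, $U_\mu=\emptyset$ and $A_\mu=\{1,\dots,n\}$. Apply Proposition~\ref{prop:induction} to a set $S$ containing $1/g$ and all the $x_a$ and $y_a^{\pm1}$. The resulting homomorphism $\C[V][1/g]\to\C$ is an exponential point of $V$ at which $g$ does not vanish.\hfill$\Box$

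\section{Zeros of exponential systems over $\C$}\label{sec:zeros}

\subsection{The system $(\bar z,e_{k_1}(z_1),\dots,e_{k_n}(z_n))\in V$}

\begin{thm}\label{thm:depth}
Let $V\subseteq G_n$ be simple. Let $k_1,\dots,k_n\ge2$ be integers whose $2^n$ subset sums are distinct. Then the points of $V$ of the form
\[
(z_1,\dots,z_n,e_{k_1}(z_1),\dots,e_{k_n}(z_n))
\]
are Zariski dense in $V$.
\end{thm}

To name the iterates, put $v_{i,0}=x_i$ and $v_{i,k_i}=y_i$. Introduce \emph{intermediate variables} $v_{i,r}\in\C^*$ for $0<r<k_i$, subject to no relation. This defines a variety $\tilde V\subseteq G_N$ of dimension $N=\sum k_i$, with coordinates
\[
\tilde x_{(i,r)}=v_{i,r-1},\qquad\tilde y_{(i,r)}=v_{i,r}\qquad(1\le r\le k_i).
\]
The indices $(i,1),\dots,(i,k_i)$ form the $i$th \emph{chain}. Let $\tilde F$ be the function field of $\tilde V$, and define $\tilde F_\Lambda$ and $\tilde d(\Lambda)$ as before.

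\begin{lemma}\label{lem:simple}
If $V$ is simple and all $k_i\ge2$, then $\tilde V$ is simple.
\end{lemma}

\begin{proof}
The intermediate variables are algebraically independent over $F$, so $\tilde V$ is free. Let $\Lambda$ be minimal among the nonzero subspaces of $\Q^N$ with $\tilde d(\Lambda)\le\dim\Lambda$. We must show that $\Lambda=\Q^N$. The \emph{support} of $\Lambda$ is the set of indices at which some element of $\Lambda$ is nonzero. Put
\[
\mathcal R=\{(m,m')\in(\Lambda\otimes\tilde F)^2: m\cdot d\tilde x+m'\cdot d\tilde y/\tilde y=0\}.
\]
Then $\dim\mathcal R=2\dim\Lambda-\tilde d(\Lambda)\ge1$.

Consider an intermediate variable $v=\tilde y_a=\tilde x_b$. The coefficient of $dv$ gives
\begin{equation}\label{eq:dv}
m_b+m'_a/v=0\qquad\text{on }\mathcal R .
\end{equation}

\emph{Claim: if $m_b=m'_a=0$ on $\mathcal R$, then neither $a$ nor $b$ is in the support.} Suppose that $l\in\Lambda\cap\Z^N$ has $l_b\ne0$. Let $\Lambda'$ be the hyperplane of $\Lambda$ on which the $b$th coordinate vanishes. Since $m_b=0$ on $\mathcal R$, the form $d(l\cdot\tilde x)$ is not in the span of the differentials of $\tilde F_{\Lambda'}$. Hence $\tilde d(\Lambda')\le\tilde d(\Lambda)-1\le\dim\Lambda'$, and so $\Lambda'=0$ by minimality. A nonzero element of $\mathcal R$ now has $m=0$. It shows that $\tilde y^{\,l}$ is constant, contrary to freeness. The argument for $a$ is symmetric, and the claim is proved.

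By \eqref{eq:dv}, the hypothesis of the claim holds if one of $a,b$ is outside the support. It also holds if $v$ is transcendental over $\tilde F_\Lambda$. In that case $\mathcal R$ consists of the pairs for which $m\cdot d\tilde x+m'\cdot d\tilde y/\tilde y$ is a multiple of $dv$. This is a linear condition over the field generated by the variables other than $v$. So $\mathcal R$ has a basis over that field, and \eqref{eq:dv} forces $m_b=m'_a=0$.

It follows that the support is a union of whole chains, indexed by a nonempty set $S$, and that the intermediate variables of these chains are algebraic over $\tilde F_\Lambda$. Let $\Lambda_0,\Lambda_1\subseteq\Q^S$ be the projections of $\Lambda$ to the first and to the last indices of the chains. Let $\delta$ be the transcendence degree of the subfield of $F$ generated by the $m\cdot x$ and $y^{m'}$, for integral $m\in\Lambda_0$ and $m'\in\Lambda_1$. Then
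\[
\delta+\sum_{i\in S}(k_i-1)=\tilde d(\Lambda)\le\dim\Lambda\le\dim\Lambda_0+\dim\Lambda_1+\sum_{i\in S}(k_i-2).
\]
Therefore
\[
d(\Lambda_0\cap\Lambda_1)\le\delta\le\dim\Lambda_0+\dim\Lambda_1-|S|\le\dim(\Lambda_0\cap\Lambda_1).
\]
As $V$ is free and $\Lambda_0\ne0$, we have $\delta\ge1$. Simplicity of $V$ now gives $\Lambda_0\cap\Lambda_1=\Q^n$. Thus $\delta=n=|S|$, so $\tilde d(\Lambda)=N$ and $\Lambda=\Q^N$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:depth}.} Rado's theorem \cite{rado} says that finitely many subsets of a matroid have an independent system of representatives if the union of any $q$ of them has rank at least $q$. Applied to the pairs $\{x_i,y_i\}$, it shows that every rotund variety has a transversal.

The transcendence basis attached to a transversal of $\tilde V$ contains each intermediate variable exactly once. So along each chain it uses either all the $\tilde x$ or all the $\tilde y$. Hence the transversals of $\tilde V$ correspond to the transversals $I$ of $V$, and have cardinality $\sum_{i\in I}k_i$. These cardinalities are distinct, so the largest is attained only once. By Lemma~\ref{lem:simple}, the Main Theorem applies to $\tilde V$. It remains to project to $V$.\hfill$\Box$

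\begin{example}\label{ex}
Let $V\subseteq G_3$ be defined by $x_3=x_1^3+x_2^3$, $y_2=y_1+1$ and $y_3=y_1+2$. It is free, and it is the product of a surface and a curve, so $d(\Lambda)=2$ when $\dim\Lambda=1$. The surface contains only the three lines given by $x_3=x_1^3+x_2^3=0$. So it is not a cylinder, and $d(\Lambda)=3$ when $\dim\Lambda=2$. Thus $V$ is simple. Taking $(k_1,k_2,k_3)=(2,3,4)$, we see that \eqref{eq:example} has infinitely many solutions.
\end{example}

\subsection{General polynomial systems}

Let $p_1,\dots,p_d$ be complex polynomials in variables $v_{i,r}$, where $1\le i\le d$ and $v_{i,r}$ stands for $e_r(z_i)$. Let $k_{ji}$ be the largest $r$ such that $v_{i,r}$ occurs in $p_j$, or $-\infty$ if there is none. Assume that $m_i=\max_jk_{ji}\ge1$ for each $i$, and put $N=\sum m_i$. With the coordinates $\tilde x_{(i,r)}=v_{i,r-1}$ and $\tilde y_{(i,r)}=v_{i,r}$ for $1\le r\le m_i$, the $p_j$ define an algebraic subset of $G_N$. Let $X$ be one of its irreducible components.

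\begin{thm}\label{thm:jacobi}
Suppose that $\sum_jk_{jj}>\sum_jk_{j\sigma(j)}$ for every permutation $\sigma\ne\mathrm{id}$, and that no $\partial p_j/\partial v_{j,k_{jj}}$ vanishes identically on $X$. Then $\dim X=N$. If moreover $X$ has no explicit exponential, for instance if it is simple, then the points of $X$ of the form $(e_r(z_i))_{i,r}$ are Zariski dense in $X$.
\end{thm}

\begin{proof}
For $0\le r_i\le m_i$ let $\Theta(\bar r)=\det(\partial p_j/\partial v_{i,r_i})_{j,i}$. If the term of a permutation $\sigma$ in this determinant is nonzero, then $r_{\sigma(j)}\le k_{j\sigma(j)}$ for all $j$. Hence $\sum r_i\le\sum k_{ii}$, with equality only if $\sigma=\mathrm{id}$ and $r_i=k_{ii}$ for all $i$.

In particular $\Theta(k_{11},\dots,k_{dd})$ is the product of the diagonal entries, and is nonzero on $X$. So $X$ has codimension $d$ in the space of the $N+d$ variables, and the $dp_j$ span its conormal space at a generic point.

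A transversal of $X$ omits exactly one variable $v_{i,r_i}$ for each $i$, and then has cardinality $\sum r_i$. A tuple $\bar r$ occurs in this way if and only if $\Theta(\bar r)\ne0$ on $X$. Thus $r_i=k_{ii}$ gives the only largest transversal, and the Main Theorem applies.
\end{proof}

The maximum over $\sigma$ is the assignment problem that occurs in Jacobi's bound \cite{ollivier}, with iterated exponentials in place of iterated derivatives.

\subsection{A system with explicit exponentials}

For an entire function $h$, let $V_h\subseteq G_4$ be defined by
\[
y_1(x_1+1)=x_1-1,\quad x_2=-x_1^2+h\Bigl(\frac1{1-x_1^2}\Bigr),\quad x_3=2\pi\ii y_2,\quad y_4=y_3-1 .
\]
The first equation excludes $x_1=\pm1$, so $V_h$ is a closed analytic subset of $G_4$.

\begin{thm}\label{thm:barrier}
If $h$ is a polynomial, then $V_h$ is a free and rotund variety with exactly one largest transversal. There is an entire function $h$, with $\log\max_{|u|\le R}|h(u)|=O(\log^2R)$, such that $V_h$ has no exponential point.
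\end{thm}

\begin{proof}
For polynomial $h$ the function field is generated by the independent elements $(t_1,t_2,t_3,t_4)=(x_1,y_2,y_3,x_4)$, and freeness is clear. Given $\Lambda$, take an integral basis whose vectors have their last nonzero entries in distinct positions. For the vector $m$ ending in position $a$, consider $m\cdot x$ if $a\in\{1,4\}$ and $y^m$ if $a\in\{2,3\}$. This function involves $t_a$ and no later $t_b$, so $V_h$ is rotund. The basis attached to a transversal must use $x_4$, hence $y_3$, hence $y_2$. So the transversals are $\{4\}$ and $\{1,4\}$.

Comparison of moduli shows that the roots of $e^z=(z-1)/(z+1)$ are imaginary. They are $\pm\ii\xi_k$ for $k\ge0$, where
\[
\xi_k+2\arctan\xi_k=(2k+1)\pi,\qquad2\pi k<\xi_k<2\pi k+\pi .
\]
Put $u_k=1/(1+\xi_k^2)$. Then $V_h$ has an exponential point if and only if
\begin{equation}\label{eq:integer}
\exp\bigl(\xi_k^2+h(u_k)\bigr)\notin\Z\qquad\text{for some }k .
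\end{equation}

We violate \eqref{eq:integer} by a classical interpolation argument, with
\[
h(u)=\sum_{k\ge0}c_k\prod_{l<k}(u_l-u).
\]
The value $h(u_k)$ depends only on $c_0,\dots,c_k$. Recursively, let $c_k\ge0$ be least such that the number in \eqref{eq:integer} is an integer. The $u_k$ decrease, so the earlier terms are nonnegative at $u_k$. Therefore $c_k\prod_{l<k}(u_l-u_k)\le e^{-\xi_k^2}$. For $l<k$ we have $u_l-u_k\ge ck^{-4}$, with an absolute constant $c>0$. It follows that $c_k=O(e^{-k^2})$. So $h$ is entire and has the stated growth.
\end{proof}

Thus the Conjecture implies \eqref{eq:integer} for every polynomial $h$. We know no unconditional proof of this. Any proof of the Main Theorem for free varieties with explicit exponentials must distinguish polynomials from the function just constructed.

\section{Generic solutions}\label{sec:generic}

Let $V$ be defined over $\Q^{alg}$. An exponential point $(\bar a,e^{\bar a})$ of $V$ is \emph{generic} if $\td_\Q(\bar a,e^{\bar a})=n$. A \emph{horizontal line} is a set $\ell\times\{\bar b\}$, where $\ell\subseteq\C^n$ is an affine line.

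The passage from density to genericity follows a known pattern. It was carried out in \cite{DFT2} when both projections of $V$ are dominant, and Bays \cite{bays} has studied the general reduction to solutions with algebraic exponentials. We include a proof of the version that we need.

\begin{prop}\label{prop:generic}
(SC) Let $V$ be simple and defined over $\Q^{alg}$. Suppose that the union of the horizontal lines contained in $V$ is not Zariski dense in $V$. Then the nongeneric exponential points of $V$ are not Zariski dense in $V$.
\end{prop}

\begin{proof}
Suppose they are dense. Choose nongeneric exponential points $P_k=(\bar a_k,e^{\bar a_k})$ with $\bar a_k\ne0$, such that each proper subvariety of $V$ defined over $\Q^{alg}$ contains $P_k$ for only finitely many $k$. Let $Y_k$ be the locus of $P_k$ over $\Q^{alg}$. Let $L_k$ be the smallest subspace of $\C^n$ that is defined over $\Q$ and contains $\bar a_k$. Then $Y_k\subseteq L_k\times\exp L_k$. We may assume that $r=\dim L_k$ and $s=\dim Y_k$ do not depend on $k$. By (SC), $1\le r\le s<n$.

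Let $\mathcal F_k$ be the field of meromorphic germs at a smooth point of $Y_k$, with the $s$ derivations given by local coordinates. It contains $\bar x$ and $\bar y$. It also contains the tuple $\bar v$ that vanishes at the point and satisfies $d\bar v=d\bar y/\bar y$. Both $\bar x$ and $\bar v$ take values in $L_k$.

Pass to a nonprincipal ultraproduct $\mathcal F$ of these differential fields. Its field of constants $\CC$ is the ultrapower of $\C$. In $\mathcal F$, the point $(\bar x,\bar y)$ is generic in $V$ over $\Q^{alg}$. The tuples $\bar x,\bar v$ lie in the $r$-dimensional space $L$ over $\CC$ defined by the $L_k$. Put $\Lambda=\{m\in\Q^n:m\cdot\bar v\in\CC\}$. By \eqref{eq:ax},
\begin{equation}\label{eq:lower}
\td_\CC\CC(\bar x,\bar v,\bar y)\ge n-\dim\Lambda+s .
\end{equation}

Let $q$ be the linear map given by an integral basis of $\Lambda$, and let $\rho=\dim q(L)$. Since $q\bar v$ is constant, $\td_\CC\CC(\bar v)\le r-\rho$. Also $\td_\CC\CC(q\bar x)\le\rho$. Finally $y^m\in\CC$ for integral $m\in\Lambda$, so $(\bar x,\bar y)$ has transcendence degree at most $n-d(\Lambda)$ over $\CC(q\bar x)$. The left side of \eqref{eq:lower} is therefore at most $r+n-d(\Lambda)$. Hence $d(\Lambda)\le\dim\Lambda$, and simplicity leaves two cases.

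\smallskip
\noindent\textbf{Case 1: $\Lambda=0$.} Since $\td_\CC\CC(\bar v)\le r\le s$, inequality \eqref{eq:lower} shows that $(\bar x,\bar y)$ is generic in $V$ over $\CC$. So the equations of $L$ hold on $V$. Hence the equations of some $L_k$ hold on $V$, which contradicts freeness.

\smallskip
\noindent\textbf{Case 2: $\Lambda=\Q^n$.} Then $\bar y$ is constant on $Y_k$ for infinitely many $k$. For these $k$ we have $Y_k=L_k\times\{e^{\bar a_k}\}$, because $s\ge r$. So $P_k$ lies on a horizontal line contained in $V$. The closure of the union of these lines is a proper subvariety defined over $\Q^{alg}$, and this contradicts the choice of the $P_k$.
\end{proof}

\begin{cor}
(SC) Let $V$ be as in Proposition~\ref{prop:generic}.
\begin{enumerate}
\item If $V$ has exactly one largest transversal, then its generic exponential points are Zariski dense in $V$.
\item If $k_1,\dots,k_n\ge2$ have distinct subset sums, then the system of Theorem~\ref{thm:depth} has infinitely many solutions $\bar z$ with
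\[
\td_\Q\bigl(e_r(z_i):1\le i\le n,\ 0\le r\le k_i\bigr)=k_1+\dots+k_n .
\]
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from the Main Theorem and Proposition~\ref{prop:generic}. For (2), the variety $\tilde V$ is simple and has exactly one largest transversal, as shown in Section~\ref{sec:zeros}. The intermediate variables are constant on any horizontal line of $\tilde V$, so such a line projects onto a horizontal line of $V$. Hence (1) applies to $\tilde V$.
\end{proof}

In particular, by Example~\ref{ex}, (SC) implies that \eqref{eq:example} has infinitely many generic solutions.

\end{document}
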